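\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\w}{w}
\newcommand{\aclq}{\mathrm{acl}^{\mathrm{eq}}}
\newcommand{\dclq}{\mathrm{dcl}^{\mathrm{eq}}}
\newcommand{\psn}{\mathrm{PS}_N}
\newcommand{\mi}{\mathrm{M}_\infty}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to
0pt{\mathchardef\nn="0236\hss$#1\nn$\kern1.4\wd0\hss}\hbox
to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
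\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\nind{\mathop{\mathpalette\Notind{}}}

\begin{document}

\title{Branches and the Ample Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, ampleness, free pseudospace}
\subjclass{03C45}

\begin{abstract}
We give a short, self-contained proof that the free pseudospace of
dimension $N$ is $\omega$-stable and $N$-ample, but not $(N+1)$-ample.
Every instance of forking is witnessed by a connected component of an
interval, and an ample sequence produces a strictly decreasing chain of
such intervals. The same argument gives $N$-tightness for $N\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zilber conjectured that a strongly minimal set which is not $1$-based
interprets an infinite field. Hrushovski's counterexample \cite{Hr93} is
CM-trivial: its forking can imitate the incidence of a point and a line,
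but not that of a point, a line and a plane. Pillay \cite{Pi00} and Evans
\cite{Ev03} extended this pattern to flags of any length and thereby
defined the $n$-ample theories. The free pseudospace of Baudisch and
Pillay \cite{BP00} is $2$-ample and interprets no infinite field.

That the hierarchy is strict was proved by Baudisch, Martin-Pizarro and
Ziegler \cite{BMPZ14} and, independently, by Tent \cite{Te14}: the theory
$\psn$ of the $N$-dimensional free pseudospace is $\omega$-stable and
$N$-ample, but not $(N+1)$-ample. In \cite{BMPZ14} it is also shown to be
$N$-tight with respect to the types of Lascar rank $1$, if $N\geq2$. Both
proofs rest on normal forms for paths. The first develops a calculus of
reduced words for paths of flags, later extended to right-angled buildings
in \cite{BMPZ17}. The second ends with a short argument, but needs a
description of algebraic closure and forking by reduced paths. Tent and
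Ziegler \cite{TZ17} gave a detailed account of that description in terms
of zigzags in a lattice.

This article proves the whole theorem, tightness included, without normal
forms. A \emph{branch} over an algebraically closed set $C$ is a connected
component, disjoint from $C$, of an open interval with ends in $C$. Two
algebraically closed extensions of $C$ are independent exactly when no
branch meets both (Theorem \ref{T:forking}). If $a_0,\ldots,a_n$ witness
ampleness, some branch meets the closures of $a_0$ and of $a_n$. After
adding $a_0$ to the base, we find a branch for $a_1$ and $a_n$ in a
strictly smaller interval (Lemma \ref{L:descent}). There are only $N+1$
levels, so $n\leq N$. Tightness comes from the case of equality. Only
basic stability theory, as in \cite{TZ12}, is assumed. The finer results
of \cite{BMPZ14}, such as the computation of ranks, are neither used nor
reproved.

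Several ingredients come from the earlier work. The closest is
\cite{TZ17}, from which we take the view of the pseudospace as a lattice
built by simple extensions; Axiom (A2) below is a variant of their ban on
zigzag cycles. It is also the absence of crowns, which Kelly and Rival
\cite{KR74} related to building lattices one point at a time. Our closed
sets and free elements are modelled on the nice sets and global operations
of \cite{BP00,BMPZ14}. The double induction in Lemma \ref{L:construct} and
the back-and-forth argument after it follow \cite{BMPZ14,TZ17}. What is
new is the use of Lemma \ref{L:meet} in place of the calculus of words or
zigzags, the description of forking by branches, and the descent.

\section{Ample configurations}

We work in a monster model of a stable theory $T$. Tuples may be infinite.
It is convenient to name the conditions which ampleness \cite{Pi00,Ev03}
and tightness \cite{BMPZ14} have in common.

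\begin{definition}\label{D:ample}
Real tuples $a_0,\ldots,a_n$ form a \emph{configuration} over $C$ if
\begin{enumerate}
\item $\aclq(Ca_0\ldots a_i)\cap\aclq(Ca_0\ldots a_{i-1}a_{i+1})
      =\aclq(Ca_0\ldots a_{i-1})$ for $0\leq i<n$,
\item $a_{i+1}\ind_{Ca_i}a_0\ldots a_{i-1}$ for $1\leq i<n$.
\end{enumerate}
The theory is \emph{$n$-ample} if $a_n\nind_Ca_0$ for some such
configuration. It is \emph{$n$-tight} with respect to an invariant family
$\Sigma$ of types if, for every such configuration, $\cb(a_n/Ca_0)$ is
almost $\Sigma$-internal over $Ca_1$.
\end{definition}

About internality we need only one immediate fact: a tuple which is
algebraic over $D$ together with realisations of types in $\Sigma$ over
$D$ is almost $\Sigma$-internal over $D$. The next lemma is standard.

\begin{lemma}\label{L:shift}
Let $a_0,\ldots,a_n$ be a configuration over $C$, with $n\geq1$.
\begin{enumerate}
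\item[(a)] The tuples $a_1,\ldots,a_n$ form a configuration over $Ca_0$.
\item[(b)] $a_n\ind_{Ca_1}a_0$.
\item[(c)] If $z\in\acl(Ca_n)$ and $z\nind_Ca_0$, then $z\nind_{Ca_0}a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. By (2) we have $a_{i+1}\ind_{Ca_1\ldots a_i}a_0$
for $1\leq i<n$, and transitivity gives (b). If (c) failed, then by (b)
the canonical base $\cb(z/Ca_0a_1)$ would lie in
$\aclq(Ca_0)\cap\aclq(Ca_1)=\aclq(C)$, whence $z\ind_Ca_0$.
\end{proof}

\section{The pseudospace as a lattice}

Fix $N\geq1$. We recall the construction from \cite[Section 4]{BMPZ14}.
It produces a graph in which every vertex $x$ has a \emph{level}
$\ell(x)$, and edges join consecutive levels. Besides the vertices of
levels $0,\ldots,N$, there are two auxiliary ones, $\bot$ of level $-1$
and $\top$ of level $N+1$. Write $x<y$ if a path with increasing levels
leads from $x$ to $y$, and set $\bot<\top$. Given $a<b$ whose levels
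differ by at least $2$, the \emph{operation} on this pair attaches a path
with increasing levels from $a$ to $b$, whose inner vertices are all new.

\begin{definition}
The \emph{free pseudospace} $\mi$ of dimension $N$ arises from
$\{\bot,\top\}$ by an $\omega$-sequence of operations in which every
eligible pair is used infinitely often. Its complete theory is $\psn$.
\end{definition}

The Fra\"iss\'e limit of \cite{BMPZ14} has this form, and the theory does
not depend on the chosen sequence by Corollary \ref{C:stable}. Counting
$\bot$ and $\top$ as elements merely adds two definable points. The edges
are the comparable pairs of consecutive levels, so the graph and the order
define each other. We use the language consisting of the order and
predicates for the levels.

\begin{notation}
From now on, two distinct elements are \emph{adjacent} if they are
comparable. Paths, cycles, distance and connectedness in a set $X$ refer
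to the resulting graph on $X$. We write $(a,b)=\{x\mid a<x<b\}$. The
\emph{width} of this interval is $\ell(b)-\ell(a)-1$, which is at most
$N+1$. The words \emph{above} and \emph{below} allow equality.
\end{notation}

\begin{prop}\label{P:axioms}
The structure $\mi$ has the following elementary properties.
\begin{enumerate}
\item[(A1)] It is a lattice with least element $\bot$ and greatest element
$\top$, of levels $-1$ and $N+1$, and $x<y$ implies $\ell(x)<\ell(y)$.
\item[(A2)] Every cycle of length at least $5$ has a chord.
\item[(A3)] If $a<b$ and $\ell(a)<i<\ell(b)$, then for every $k$ there are
$k$ elements of level $i$ in $(a,b)$ whose pairwise distances in $(a,b)$
exceed $k$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{simple extension} of an ordered set $A$ at a pair $c<d$ adds one
element $x$ such that, for $y\in A$,
\[ y<x\iff y\leq c\qquad\text{and}\qquad x<y\iff d\leq y. \]
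An operation is a finite sequence of simple extensions, so for (A1) and
(A2) it suffices to consider one of these.

Joins of elements of $A$ are unchanged, since elements below $x$ are below
$c$. For $y\in A$, the join $x\vee y$ is $x$ if $y\leq c$, and $d\vee y$
otherwise. Meets are dual. This gives (A1).

Suppose that $x$ lies on a chordless cycle of length at least $5$. Its
neighbours $u$ and $v$ on the cycle are incomparable, so both lie on the
same side of $x$, say above it. Then $d<u,v$. No further vertex of the
cycle is above $d$, for it would be adjacent to $x$. None is below $d$,
for it would be adjacent to both $u$ and $v$. Replacing $x$ by $d$ thus
gives a chordless cycle of the same length in $A$. This proves (A2).

Each operation on $a<b$ creates a new component of $(a,b)$ which meets all
intermediate levels. A later simple extension at $c<d$ never merges two
components of $(a,b)$. Indeed, if its new element $x$ lies in $(a,b)$,
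then $a\leq c<d\leq b$. Either $c=a$ and $d=b$, so that $x$ is isolated in
$(a,b)$, or one of $c$ and $d$ lies in $(a,b)$ and is comparable with all
neighbours of $x$. This gives (A3).
\end{proof}

The three properties are preserved by reversing the order and the levels,
so we may argue by duality. We will use (A2) only through the following
consequence, valid in every model of (A1)--(A3).

\begin{lemma}[Meet Lemma]\label{L:meet}
Let $R$ be a connected set, no element of which is comparable with $u$.
If $s,t\geq u$ and each of them is above some element of $R$, then
$s\wedge t$ is above some element of $R$.
\end{lemma}

\begin{proof}
We may assume that $s$ and $t$ are incomparable. A shortest path from $s$
to $t$ with inner vertices in $R$ forms, together with $u$, a chordless
cycle. By (A2), the path has a single inner vertex $r$. Since $r$ is not
above $u$, it is below both $s$ and $t$.
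\end{proof}

\section{Closed sets and branches}

We work in a model of (A1)--(A3).

\begin{definition}\label{D:closed}
A sublattice $A$ containing $\bot$ and $\top$ is \emph{closed} if, for all
$a<b$ in $A$, any two elements of $A\cap(a,b)$ which are connected in
$(a,b)$ are connected in $A\cap(a,b)$.

A \emph{branch} over the closed set $A$, with \emph{ends} $a<b$ in $A$, is
a connected component of $(a,b)$ which is disjoint from $A$. An element is
\emph{free} over $A$ if it lies in a branch over $A$.
\end{definition}

Chains containing $\bot$ and $\top$ are closed. So are elementary
substructures and directed unions of closed sets. For $N=1$, the interval
$(\bot,\top)$ is a forest. The branches over $A$ are then the trees
avoiding $A$, and the single vertices outside $A$ which have a neighbour
from $A$ in the forest.

Let $A$ be closed. As chains are finite, for every $x$ there is a greatest
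element $x^-_A$ of $A$ below $x$ and a least element $x^+_A$ of $A$ above
$x$. For $x\notin A$, let $\w(x/A)$ be the width of $(x^-_A,x^+_A)$, and
let $K(x/A)$ be the component of $x$ in this interval.

If $x$ lies in a branch $K$ with ends $a<b$, then no element of
$A\cap(a,b)$ is comparable with $x$. Hence $x^-_A=a$, $x^+_A=b$ and
$K=K(x/A)$. In particular, $K$ determines its ends, and we write $\w(K)$
for the width of $(a,b)$.

\begin{remark}\label{R:mono}
Let $A\subset B$ be closed, $x\notin A$ and $y\in K(x/A)\setminus B$. Then
$x^-_A\leq y^-_B<y^+_B\leq x^+_A$, and therefore
\[ K(y/B)\subset K(x/A)\qquad\text{and}\qquad \w(y/B)\leq\w(x/A). \]
If the widths agree, then so do the intervals, and $K(y/B)=K(x/A)$.
\end{remark}

\begin{lemma}\label{L:free}
If $x$ is free over the closed set $A$, then $Ax=A\cup\{x\}$ is closed.
\end{lemma}

\begin{proof}
Let $K$ be the branch of $x$, with ends $a<b$. To see that $Ax$ is a
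sublattice, by duality we need only consider $x\vee y$ for $y\in A$. If
$y\leq a$, this is $x$. For $y\not\leq a$ we claim that $x\vee y\geq b$,
so that $x\vee y=b\vee y$ lies in $A$.

Otherwise, choose a counterexample $y$ for which $d=b\vee y$ has minimal
level. Replacing $y$ by $a\vee y$, we may assume $y>a$. Set $s=x\vee y$,
so $s<d$. The elements $x$ and $y$ are connected through $s$ in $(a,d)$.
Since $y\notin K$, we have $d\neq b$. Thus $b$ lies in $(a,d)$ as well,
and is connected there to $y$. As $A$ is closed, there is a path from $y$
to $b$ in $A\cap(a,d)$. Let $t$ be its first vertex above $b$, and let $R$
be the set of vertices preceding $t$. Note that $y\in R$, as $s\not\geq b$.
The elements of $R$ lie in $A$ and are neither below $a$ nor above $b$, so
none is comparable with $x$. Now $s$ is above $y$, and $t$ is above its
predecessor. Lemma \ref{L:meet} yields some $r\in R$ below $s$ and $t$.
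Then $r$ is again a counterexample, because $x\vee r\leq s$. But
$b\vee r\leq t<d$, which contradicts minimality.

Next, let $c<d$ be in $Ax$, and let $u\neq v$ in $Ax$ be connected in
$(c,d)$. If $c=x$, then $u,v\geq b$, so they are connected through $b$.
The case $d=x$ is dual. If $c,d,u,v$ all lie in $A$, we use that $A$ is
closed. There remains the case $c,d,v\in A$ and $u=x$. Here
$c\leq a<b\leq d$. We cannot have both $c=a$ and $d=b$, since $v\notin K$.
So one of $a$ and $b$ lies in $(c,d)$. It is adjacent to $x$, hence
connected to $v$ in $(c,d)$, and therefore in $A\cap(c,d)$.
\end{proof}

A \emph{construction} over a closed set $A$ is a finite sequence
$x_1,\ldots,x_m$ in which each $x_j$ is free over $Ax_1\ldots x_{j-1}$.
All these sets are closed, by Lemma \ref{L:free}.

\begin{lemma}\label{L:construct}
Let $A\subset D$ be closed. Every $x\in D\setminus A$ is the last term of
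a construction over $A$ which is contained in $D\cap K(x/A)$.
\end{lemma}

\begin{proof}
If $x$ is free over $A$, there is nothing to do. Otherwise $x$ is
connected to $A$ in $I=(x^-_A,x^+_A)$, and hence in $D\cap I$. We use
induction on $\w(x/A)$, for all $A$ at once, and then on the distance from
$x$ to $A$ in $D\cap I$.

Let $y$ follow $x$ on a shortest path to $A$ in $D\cap I$. No element of
$A\cap I$ is comparable with $x$, so $y\notin A$. Either
$\w(y/A)<\w(x/A)$, or $y$ has the same interval $I$ and is closer to $A$.
By induction, $y$ ends a construction over $A$ in $D\cap K(y/A)$. Let $B$
be the resulting closed set. If $x\in B$, we stop the construction at $x$.
If not, then $\w(x/B)<\w(x/A)$, since $y\in B\cap I$ is comparable with
$x$. By induction we can continue over $B$, inside $D\cap K(x/B)$, until
we reach $x$. All terms lie in $K(x/A)$ by Remark \ref{R:mono}.
\end{proof}

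\begin{prop}\label{P:elementary}
Every isomorphism $f\colon A\to A'$ between closed subsets of two models
of \textup{(A1)--(A3)} is elementary.
\end{prop}

\begin{proof}
Closed sets remain closed in elementary extensions, so we may assume that
both models are $\kappa$-saturated for some infinite $\kappa>|A|$. We show
that the isomorphisms between closed sets of size less than $\kappa$ form
a back-and-forth system. By symmetry and Lemma \ref{L:construct}, with $D$
the whole model, it suffices to extend $f$ to an element $x$ of a branch
over $A$, say with ends $a<b$. By (A3) and saturation, at least $\kappa$
components of $(f(a),f(b))$ contain an element of level $\ell(x)$. Choose
such an element $x'$ in a component avoiding $A'$. Then $x\mapsto x'$
extends $f$ to an isomorphism between the closed sets $Ax$ and $A'x'$.
\end{proof}

\begin{cor}\label{C:stable}
The theory $\psn$ is axiomatised by \textup{(A1)--(A3)} and is
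$\omega$-stable.
\end{cor}

\begin{proof}
The axioms are complete because $\{\bot,\top\}$ is closed. The type of an
element over a countable model is determined by the isomorphism type of a
construction over that model which ends in it. This is given by finitely
many ends and levels, so there are only countably many possibilities.
\end{proof}

From now on we work in a monster model of $\psn$, and closed sets are
small. Lemma \ref{L:free}, Proposition \ref{P:elementary} and (A3) give
the following.

\begin{cor}\label{C:type}
Let $A$ be closed, $a<b$ in $A$ and $\ell(a)<i<\ell(b)$. The elements of
level $i$ in the branches over $A$ with ends $a<b$ all have the same type
over $A$. They occur in infinitely many of these branches.
\end{cor}

\begin{prop}\label{P:acl}
A set is closed if and only if it is algebraically closed. If $A$ is
closed and $x\notin A$, then $\acl(Ax)\setminus A$ is a finite subset of
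$K(x/A)$.
\end{prop}

\begin{proof}
If $A$ is closed and $x\notin A$, then $x$ is free over a closed superset
of $A$ by Lemma \ref{L:construct}. So $x\notin\acl(A)$ by Corollary
\ref{C:type}. Thus closed sets are algebraically closed, and the second
assertion follows from Lemma \ref{L:construct}.

Conversely, an algebraically closed set $A$ is a sublattice containing
$\bot$ and $\top$. Let $a<b$ be in $A$, and let $u,v\in A\cap(a,b)$ have
finite distance $m\geq2$ in $(a,b)$. By induction on $m$, it suffices to
find a neighbour of $u$ in $A\cap(a,b)$ at distance $m-1$ from $v$. Let
$R$ be the ball of radius $m-2$ around $v$ in $(a,b)$. It is connected,
and none of its elements is comparable with $u$. By duality, we may assume
that some shortest path from $u$ to $v$ begins upwards. Its next step goes
downwards, so the set
\[ S=\{s\in(u,b)\mid s\text{ is above some element of }R\} \]
is non-empty. By Lemma \ref{L:meet}, it is closed under meets. Its least
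element is definable over $a,b,u,v$, so it lies in $A$ and is the required
neighbour.
\end{proof}

\section{Forking and branches}

\begin{theorem}\label{T:forking}
Let $A$, $B$ and $C\subset A\cap B$ be closed. Then $A\ind_CB$ if and only
if no branch over $C$ meets both $A$ and $B$. In this case $A\cup B$ is
closed, and $y^-_B$ and $y^+_B$ lie in $C$ for every $y\in A$.
\end{theorem}

The last sentence corresponds to the description of independence by free
amalgams in \cite{TZ17}.

\begin{proof}
Suppose that $x\in A$ and $y\in B$ lie in one branch over $C$, with ends
$a<b$, and let $k$ be their distance in $(a,b)$. By Corollary
\ref{C:type}, the element $y$ has $C$-conjugates in infinitely many
components of $(a,b)$. Hence the formula defining the ball of radius $k$
around $y$ in $(a,b)$ divides over $C$, and $x\nind_Cy$.

Now suppose that no branch over $C$ meets both sets. By Lemma
\ref{L:construct}, the set $A$ is a directed union of closed sets
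$Cx_1\ldots x_m$ given by constructions over $C$. All three conclusions
pass to directed unions. So we may assume that $A$ itself has this form,
and use induction on $m$. The case $m=0$ is trivial.

Let $x=x_1$ lie in a branch over $C$ with ends $a<b$. This branch avoids
$B$, so it is also a branch over $B$, and $Bx$ is closed. As the base
ranges over the closed supersets of $C$, the types of Corollary
\ref{C:type} for $a$, $b$ and $\ell(x)$ form a global $C$-invariant type.
It extends $\tp(x/B)$, so $x\ind_CB$.

We check that no branch $K$ over $Cx$ meets both $A$ and $Bx$. If the ends
of $K$ lie in $C$, then $K$ is a branch over $C$ which avoids $x$, and the
hypothesis applies. Otherwise, by duality, its ends are $x<d$. An element
of $Bx$ in $(x,d)$ is above $b$. It is therefore connected in $(x,d)$ to
$b\in C$, and does not lie in $K$.

By induction, $A\ind_{Cx}B$ and $A\cup B$ is closed. Transitivity gives
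$A\ind_CB$. For $y\in A$, induction also gives $y^-_{Bx}\in Cx$. If
$y^-_{Bx}=x$, then $y^-_B=a$; if not, then $y^-_B=y^-_{Bx}\in C$. The
argument for $y^+_B$ is dual.
\end{proof}

The finite set $F$ in the next proof plays the role of the projection of
\cite{Te14} and the gate of \cite{TZ17}.

\begin{prop}\label{P:wei}
The theory $\psn$ weakly eliminates imaginaries. In particular,
$\aclq(A)\cap\aclq(B)=\aclq(A\cap B)$ for closed sets $A$ and $B$.
\end{prop}

\begin{proof}
Let $e$ be an imaginary, definable over the finite real tuple $c$. Choose
a saturated model $M$ of size $\aleph_1$ with $e\in M^{\mathrm{eq}}$ and
$c\ind_eM$. Let $X$ consist of the entries of $c$ and the elements of
$\acl(Mc)\setminus M$. It is finite by Proposition \ref{P:acl}, and so is
\[ F=\{x^-_M,\,x^+_M\mid x\in X\}\subset M. \]
An automorphism of $M$ fixing $\aclq(e)$ pointwise fixes $\tp(c/M)$, so it
extends to an automorphism of the monster model fixing $c$. This permutes
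$X$, and hence $F$. Thus $F\subset\aclq(e)$. An automorphism of $M$ fixing
$F$ pointwise extends, by the identity on $X$, to an automorphism of the
closed set $M\cup X$. The extension is elementary by Proposition
\ref{P:elementary} and fixes $c$, so it fixes $e$. Thus $e\in\dclq(F)$.

If $e$ is algebraic over both $A$ and $B$, then $F\subset A\cap B$ by
Proposition \ref{P:acl}.
\end{proof}

\section{Ample but no more}

By Proposition \ref{P:wei}, every set of parameters, real or imaginary, is
interalgebraic with a closed set. So we need only consider configurations
over closed sets. As in \cite{BP00}, ampleness is witnessed by a flag.

\begin{prop}\label{P:ample}
Every chain $a_0<\cdots<a_N$ with $\ell(a_i)=i$ is a configuration over
$\emptyset$, and $a_N\nind a_0$.
\end{prop}

\begin{proof}
Each subset of the chain is closed once $\bot$ and $\top$ are added. So
condition (1) follows from Proposition \ref{P:wei}. The branch of
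$a_{i+1}$ over $\{\bot,a_i,\top\}$ lies in $(a_i,\top)$ and thus avoids
$a_0,\ldots,a_{i-1}$. This gives (2), by Theorem \ref{T:forking}. Finally,
$a_0$ and $a_N$ lie in the same branch over $\{\bot,\top\}$.
\end{proof}

\begin{definition}
A \emph{witness} for a configuration $a_0,\ldots,a_n$ over a closed set
$C$ is a branch over $C$ which meets both $\acl(Ca_0)$ and $\acl(Ca_n)$.
\end{definition}

By Theorem \ref{T:forking}, a witness exists if and only if
$a_n\nind_Ca_0$.

\begin{lemma}[Descent Lemma]\label{L:descent}
Let $K$ be a witness for $a_0,\ldots,a_n$ over $C$, with $n\geq1$. Set
$A=\acl(Ca_0)$ and let $z\in K\cap\acl(Ca_n)$. Then $z\notin A$, and the
configuration $a_1,\ldots,a_n$ over $A$ has a witness $K'\subset K$ with
\[ \w(K')<\w(K)\qquad\text{and}\qquad\w(K')\leq\w(z/A). \]
\end{lemma}

\begin{proof}
Since $K$ contains $z$ and meets $A$, we have $z\nind_Ca_0$. Lemma
\ref{L:shift} gives $z\nind_Aa_1$. So $z\notin A$, and some branch $K'$
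over $A$ meets both $\acl(Aa_1)$ and $\acl(Az)\subset\acl(Aa_n)$. This is
a witness for $a_1,\ldots,a_n$. It meets $K(z/A)$ by Proposition
\ref{P:acl}, so Remark \ref{R:mono} yields
\[ K'\subset K(z/A)\subset K\qquad\text{and}\qquad
   \w(K')\leq\w(z/A)\leq\w(K). \]
If $\w(K')=\w(K)$, then $K'=K$. But $K$ meets $A$ and $K'$ does not.
\end{proof}

Every branch has width at least $1$, so induction on $n$ gives the
following.

\begin{cor}\label{C:width}
A witness for a configuration $a_0,\ldots,a_n$ has width at least $n+1$.
\end{cor}

\begin{theorem}\label{T:main}
The theory $\psn$ is $\omega$-stable and $N$-ample, but not $(N+1)$-ample.
If $N\geq2$, it is $N$-tight with respect to the types of Lascar rank $1$.
\end{theorem}

\begin{proof}
The first two assertions are Corollary \ref{C:stable} and Proposition
\ref{P:ample}. No branch has width $N+2$, so $\psn$ is not $(N+1)$-ample
by Corollary \ref{C:width}.

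For tightness, let $N\geq2$, and let $a_0,\ldots,a_N$ be a configuration
over the closed set $C$. Write $A_i=\acl(Ca_i)$, so that $A_0\cap A_1=C$.
Let $P$ be the set of those $p\in A_0$ which either have level $0$ and lie
below an element of $A_1$ of level $1$, or have level $N$ and lie above an
element of $A_1$ of level $N-1$.

Each $p\in P$ lies in an interval of width $1$ with ends in $A_1$. Such an
interval has no edges, so each of its elements either belongs to a given
closed superset of $A_1$ or is free over it. Hence $A_1\cup P$ is closed
by Lemma \ref{L:free}, and these intervals are strongly minimal by
Corollary \ref{C:type}. The elements of $P$ thus have Lascar rank at most
$1$ over $Ca_1$. It therefore suffices to prove
\[ a_N\ind_{C\cup P}a_0, \]
for then $\cb(a_N/Ca_0)$ is algebraic over $C\cup P$.

The set $C\cup P=A_0\cap(A_1\cup P)$ is closed, and $a_0,\ldots,a_N$ is
still a configuration over it. Indeed, condition (1) for $i=0$ follows
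from Proposition \ref{P:wei}, and the other conditions persist because
$P\subset A_0$. Passing from $C$ to $C\cup P$ leaves $A_0$ unchanged and
adds to $A_1$ only elements of levels $0$ and $N$. As $N\geq2$, it does
not change $P$. So we may assume $P\subset C$, and must show that the
configuration has no witness.

Suppose that $K_0$ is one. Lemma \ref{L:descent} gives a witness
$K_1\subset K_0$ for $a_1,\ldots,a_N$ over $A_0$. By Corollary
\ref{C:width},
\[ N\leq\w(K_1)<\w(K_0)\leq N+1. \]
Thus $K_0$ is a component of $(\bot,\top)$ and, up to duality, $K_1$ is a
component of $(p,\top)$ for some $p\in A_0$ of level $0$. Being adjacent
to the elements of $K_1$, the element $p$ lies in $K_0$. So $p\notin C$,
and hence $p\notin A_1$.

Set $B=\acl(A_0a_1)$ and choose $z\in K_1\cap\acl(A_0a_N)$. Since
$N\geq2$, Lemma \ref{L:descent} applies to $K_1$ as well. Together with
Corollary \ref{C:width}, it gives $z\notin B$ and $\w(z/B)\geq N-1$. By
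Lemma \ref{L:shift}(b), the set $D=\acl(A_1a_N)$ is independent from $B$
over $A_1$. Theorem \ref{T:forking} shows that $B\cup D$ is closed, so
that $z\in D$, and then that $q=z^-_B$ lies in $A_1$. Now $p\leq q$, and
$p\neq q$ because $p\notin A_1$. On the other hand,
\[ N-1\leq\w(z/B)\leq N-\ell(q). \]
Hence $q$ has level $1$, and $p\in P\subset C$, a contradiction.
\end{proof}

\end{document}
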